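\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Quotients of $\ell_1$ by copies of $\ell_1$ and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a subspace $Y$ of $\ell_1$, isomorphic to $\ell_1$, such that
$\ell_1/Y$ fails the compact approximation property, and an operator from $c_0$
onto $c_0$ whose kernel fails it too. This settles the remaining case of a
three-space problem solved by Szankowski for $1<p<2$ and by Cai and Sun for
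$2<p<\infty$. We also show that a quotient of $\ell_1$ by a copy of $\ell_1$ can
be infinite-dimensional and have a dual of finite cotype.
\end{abstract}

\maketitle


\section{Introduction}

Every copy of $\ell_2$ in $\ell_2$ is complemented, and by Sobczyk's Theorem so is
every copy of $c_0$ in $c_0$. The other classical separable sequence spaces contain
uncomplemented copies of themselves. This was proved for $\ell_p$ with $2<p<\infty$
in \cite{Ro}, for $1<p<2$ in \cite{BDGJN}, and last of all for $\ell_1$ by
J. Bourgain \cite{Bo}.

One way to measure how far such a copy is from being complemented is to look at the
corresponding quotient. We give these quotients a name.
\begin{defn} \label{d:cok}
Let $V$ be a Banach space. A \emph{$V$-cokernel} is a space of the form $V/Y$ where
$Y$ is a subspace of $V$ isomorphic to $V$.
\end{defn}
This paper deals with the following three-space problem.
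\begin{enumerate}
\item[\textbf{(P)}] For which $1\leq p<\infty$ does every $\ell_p$-cokernel have the
approximation property?
\end{enumerate}
A. Szankowski \cite{Sz} found $\ell_p$-cokernels without the approximation property
for $1<p<2$. Answering questions from \cite{Sz} and \cite{FJP}, G. Cai and L. Sun
\cite{CS} have recently done the same for $2<p<\infty$. Neither result covers $p=1$.

For $p=1$ the following is known. By a theorem of W. Lusky \cite{Lu}, a subspace $Y$
of $\ell_1$ has the bounded approximation property whenever $\ell_1/Y$ has it.
The converse is false: as reported in \cite[\S 3]{CM}, Szankowski's work yields a
subspace $Y$ of $\ell_1$ isomorphic to $\big(\sum_k\oplus\,\ell_2^{2^k}\big)_{\ell_1}$
such that $\ell_1/Y$ fails the approximation property. This subspace contains
uniformly complemented Euclidean spaces of large dimension, so it is not isomorphic
to $\ell_1$. Our main result completes the solution of (P).
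\begin{thm} \label{t:main}
There is a weak* closed subspace $Y$ of $\ell_1=c_0^*$, which is $8$-isomorphic to
$\ell_1$, such that $\ell_1/Y$ fails the compact approximation property. There is
also a bounded linear operator from $c_0$ onto $c_0$ whose kernel fails the compact
approximation property.
\end{thm}
It follows that \emph{every} infinite-dimensional subspace of $\ell_1$ can be
re-embedded in $\ell_1$ so that the quotient fails the approximation property
(Corollary \ref{c:every}). A variant of the construction gives the following.
\begin{thm} \label{t:bap}
There is an $\ell_1$-cokernel which has the approximation property and fails the
bounded approximation property.
\end{thm}
By a different argument we show that $\ell_1$-cokernels can share some features of
the space of G. Pisier \cite{Pi}. This has no analogue for $1<p<\infty$, since in that
range every infinite-dimensional quotient of $\ell_p$ contains a complemented copy of
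$\ell_p$.
\begin{thm} \label{t:pisier}
There is an infinite-dimensional $\ell_1$-cokernel $X$ with the following properties.
\begin{enumerate}
\item[(i)] Both $X$ and $X^*$ have finite cotype. In particular, some operator from
$\ell_\infty$ onto $\ell_\infty$ has an infinite-dimensional kernel of finite cotype.
\item[(ii)] For no $1\leq p\leq\infty$ does $X$ contain uniformly complemented
$\ell_p^n$'s.
\item[(iii)] No infinite-dimensional complemented subspace of $X$ has the
approximation property, and every bounded family of finite-rank projections on $X$
has bounded ranks.
\end{enumerate}
\end{thm}
Part (iii) is deduced from (i) and (ii) using the main theorem of the recent preprint
\cite{OA}. Nothing else in the paper depends on that preprint.

Theorems \ref{t:main} and \ref{t:bap} rest on the next result. In its statement
$\nu$ is the nuclear norm and $\ee_k=2^{-k-5}$; the remaining terminology is
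explained in \S 2.
\begin{thm} \label{t:J}
There are finite $L_1$-spaces $A_k$, $B_k$, $C_k$ $(k\in\nn)$, an operator
\[ J:A=\Big(\sum_{k\in\nn}\oplus A_k\Big)_{\ell_1}\longrightarrow
B=\Big(\sum_{k\in\nn}\oplus (B_k\oplus_1 C_k)\Big)_{\ell_1} \]
and operators $Z_k:B\to A_k$ and $\rho_k:B\to B_k$ with the following properties for
every $k\in\nn$.
\begin{enumerate}
\item[(i)] \emph{(Band structure)} On $A_k$ we have $J=U_k+V_k+W_k$, where
$U_k:A_k\to B_k$ and $V_k:A_k\to B_{k+1}$ are contractions and $W_k:A_k\to C_k$
satisfies $\|a\|\leq\|W_ka\|\leq 6\|a\|$ for all $a\in A_k$.
\item[(ii)] \emph{(Annihilation)} $Z_k$ vanishes on all summands of $B$ other than
$B_k$ and $B_{k+1}$, and $Z_kJ=0$.
\item[(iii)] \emph{(Normalization)} $\tr(U_kZ_k)=1$ and $\nu(\rho_k)\leq 1$.
\item[(iv)] \emph{(Nuclear estimates)} We have
\[ \nu(U_kZ_k-\rho_k)\leq 2\ee_k \quad\text{and}\quad
\nu(JZ_k-\rho_k+\rho_{k+1})\leq 14\ee_k. \]
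\end{enumerate}
\end{thm}
Two classical ideas enter the proof. The comparison of normalized traces on
consecutive blocks is due to P. Enflo \cite{En}, and its implementation by random
characters and signs is due to A. M. Davie \cite{Da}; see \cite{CS,FJ2,Sz} for trace
arguments in three-space problems. The operators $W_k$ come from a version of
Bourgain's embedding \cite{Bo}. What is new is the way the two are combined. The
traces are twisted by tensor products of operators on which Bourgain's embedding is
small in nuclear norm, and one more factor is added at each step. Thus the $W_k$'s
make $J$ bounded below while they hardly affect the traces.

Notation and quoted results are collected in \S 2. Theorem \ref{t:J} is proved in
\S 3, and Theorems \ref{t:main} and \ref{t:bap} are derived from it in \S 4. The
proof of Theorem \ref{t:pisier} and some questions occupy \S 5.


\section{Background material}

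We follow the terminology of \cite{DJT} and \cite{LT}, and we let $\nn=\{0,1,2,...\}$.
Subspaces are closed and operators are bounded and linear. Scalars are real; complex
versions of Theorems \ref{t:main} and \ref{t:bap} follow by complexification.

\subsection{Traces and nuclear norms}

For a finite-rank operator $N$ we let $\nu(N)$ be the infimum of
$\sum_i\|x_i^*\|\,\|y_i\|$ over all finite representations $Nx=\sum_i x_i^*(x)y_i$.
Whenever the expressions make sense we have
\[ \nu(TNS)\leq\|T\|\,\nu(N)\,\|S\|, \qquad \tr(TN)=\tr(NT), \qquad
|\tr(TN)|\leq\|T\|\,\nu(N). \]

\subsection{Finite $L_1$-spaces}

A \textit{finite $L_1$-space} is a space $L_1(\mu)$ where $\mu$ is a measure with
full support on a non-empty finite set. The normalized indicators of the points form
a basis isometrically equivalent to that of $\ell_1^n$, which we call the
\textit{standard basis}. An $\ell_1$-sum of an infinite sequence of such spaces is
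therefore identified with $\ell_1$. We write $\langle f,g\rangle=\int fg\,d\mu$.

Suppose that $T$ takes values in a finite $L_1$-space with standard basis $(e_i)$, and
write $Tx=\sum_i\varphi_i(x)e_i$. Then
\begin{equation} \label{e:rows}
\nu(T)=\sum_i\|\varphi_i\|.
\end{equation}
Indeed, the inequality $\leq$ is trivial, while the right-hand side is a norm which
coincides with the operator norm on operators of rank one. In particular, if
$T:L_1(\mu)\to L_1(\mu')$ is given by a kernel, $(Tf)(x)=\int K(x,y)f(y)\,d\mu(y)$,
and if $\mu'$ is a probability measure, then
\begin{equation} \label{e:kernel}
\nu(T)\leq\max_{x,y}|K(x,y)|.
\end{equation}

The tensor product $L_1(\mu)\otimes L_1(\mu')$ is normed as $L_1(\mu\times\mu')$. For
operators between finite $L_1$-spaces we have $\|S\otimes T\|\leq\|S\|\,\|T\|$ and
$\nu(S\otimes T)\leq\nu(S)\nu(T)$, and the trace is multiplicative. By Fubini's
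Theorem, if $\|Tx\|\geq\|x\|$ for all $x$, then $\|(I\otimes T)z\|\geq\|z\|$ for all $z$.

\subsection{Approximation properties}

A Banach space has the \textit{approximation property} if its identity is a limit,
uniformly on compact sets, of a net of finite-rank operators. If the net can be
chosen bounded, the space has the \textit{bounded approximation property}. Allowing
compact operators in the first definition gives the weaker \textit{compact
approximation property}.

Let $M$ be a Banach space and $X=M^*$. The dual of the projective tensor product
$X\widehat{\otimes}M$ is isometrically the space of operators on $X$, under the
pairing $\langle T,x\otimes w\rangle=(Tx)(w)$. We use Grothendieck's criterion in the
following form.
\begin{fact} \label{f:tensor}
Suppose that $t\in X\widehat{\otimes}M$ satisfies $\langle I,t\rangle=1$ and
$\langle T,t\rangle=0$ for every compact operator $T$ on $X$. Then both $X$ and $M$
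fail the compact approximation property.
\end{fact}
\begin{proof}
Write $t=\sum_j\lambda_jx_j\otimes w_j$ with $\sum_j|\lambda_j|<\infty$, $x_j\to 0$
and $w_j\to 0$. This shows that the functional $T\mapsto\langle T,t\rangle$ on the
operators on $X$, and the functional $S\mapsto\langle S^*,t\rangle$ on the operators
on $M$, are continuous for uniform convergence on compact sets. Each of them
separates the identity from the compact operators.
\end{proof}
Let $q:\ell_1\to\ell_1/Y$ be a quotient map and $T$ be an operator on $\ell_1/Y$. A
\textit{lifting} of $T$ is an operator $\widetilde{T}$ on $\ell_1$ with
$q\widetilde{T}=Tq$. Every lifting maps $Y$ into $Y$.
\begin{fact} \label{f:lift}
Every operator $T$ on $\ell_1/Y$ has a lifting of norm at most $2\|T\|$. Every
compact operator on $\ell_1/Y$ has a compact lifting.
\end{fact}
\begin{proof}
It suffices to choose preimages under $q$ of the vectors $Tqe_n$, where $(e_n)$ is the
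basis of $\ell_1$. They can be chosen of norm at most $2\|T\|$. If $T$ is compact they
can be chosen in a compact set, since $q$ has a continuous section by the
Bartle--Graves Theorem.
\end{proof}

\subsection{Cotype and $K$-convexity}

The material of this subsection is needed only in \S 5. A space $X$ \textit{contains
uniformly complemented $\ell_p^n$'s} if there are operators $u_n:\ell_p^n\to X$ and
$w_n:X\to\ell_p^n$ with $w_nu_n=I$ and $\sup_n\|u_n\|\,\|w_n\|<\infty$. Recall that
every operator from $\ell_1$ into a Hilbert space is $2$-summing, and that a
$2$-summing operator extends to every superspace of its domain (see \cite{DJT}).
\begin{thm} \label{t:quoted}
The following hold.
\begin{enumerate}
\item[(a)] \emph{(Maurey and Pisier \cite{MP})} A space which does not have finite
cotype contains a $2$-isomorphic copy of $\ell_\infty^n$ for every $n$.
\item[(b)] \emph{(Kalton and Pe{\l}czy\'{n}ski \cite{KP})} If $\ell_1/Y$ contains the
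spaces $\ell_\infty^n$ uniformly, then some operator from $Y$ into a Hilbert space is
not $2$-summing.
\item[(c)] \emph{(Enflo, Lindenstrauss and Pisier \cite{ELP})} There are a reflexive
space $\mathcal{E}$ and an operator from $\mathcal{E}$ onto $\ell_2$ which has no
right inverse and whose kernel is isomorphic to $\ell_2$.
\item[(d)] \emph{(Figiel and Tomczak-Jaegermann \cite{FT})} For every $K$ there is $C$
such that, for every $n$, the identity of $\ell_2^n$ factors with constant $C$ through
every space of sufficiently large dimension whose $K$-convexity constant is at most $K$.
\item[(e)] \emph{(OpenAI \cite{OA})} If a Banach space has the approximation property,
and if both the space and its dual have finite cotype, then it is $K$-convex.
\end{enumerate}
\end{thm}


\section{The embedding}

\subsection{Preliminary tools}

Our first tool is a version of Bourgain's example. As in \cite{Bo}, the embedding
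couples a sum of independent functions with an operator $I-H$, where $H$ is a
contraction on $L_1$ with small norm on $L_2$. We choose $H$ so that the obstruction
to complementation is an explicit operator of trace one, and we give the whole proof.
\begin{prop} \label{p:bourgain}
Let $d\geq 2$ be a power of $2$. There are finite $L_1$-spaces $E(d)$ and $E'(d)$ with
$\dim E(d)=d^{2d}$, and operators $\Lambda:E(d)\to E'(d)$ and $\tau:E(d)\to E(d)$,
such that
\begin{enumerate}
\item[(i)] $\|x\|\leq\|\Lambda x\|\leq 6\|x\|$ for all $x\in E(d)$, and
\item[(ii)] $\tr(\tau)=1$, $\nu(\tau)\leq 1$ and $\nu(\Lambda\tau)\leq 5/d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $m=d^2$, let $\Gamma=\{1,...,m\}$ and let $(h(a,b))_{a,b\in\Gamma}$ be a Hadamard
matrix; its entries are $\pm1$ and its rows are orthogonal. Equip
$\Omega=\{0,...,d-1\}\times\Gamma^{d-1}$ with the uniform probability. Define an
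operator $H$ on $L_1(\Omega)$ by $(Hf)(0,a)=0$ and, for $1\leq j\leq d-1$,
\[ (Hf)(j,a)=\frac1m\sum_{b\in\Gamma}h(a_j,b)\,
f(j-1,a_1,...,a_{j-1},b,a_{j+1},...,a_{d-1}). \]
The matrix $(h(a,b)/m)$ has norm $1$ on $\ell_1^m$ and norm $1/d$ on $\ell_2^m$. Hence
\begin{equation} \label{e:H}
\|Hf\|_1\leq\|f\|_1, \qquad \|Hf\|_2\leq d^{-1}\|f\|_2, \qquad H^d=0.
\end{equation}
Let $E(d)$ be the $\ell_1$-sum of $d$ copies of $L_1(\Omega)$. Let
$\Omega'=\{-1,1\}^d\times\Omega^d$ with the uniform probability, and let
$E'(d)=E(d)\oplus_1L_1(\Omega')$. For $x=(f_1,...,f_d)\in E(d)$ set
\[ \Lambda'x=(f_i-Hf_i)_{i=1}^d, \qquad
(\Lambda''x)(\eta,\omega)=\sum_{i=1}^d\eta_if_i(\omega_i), \qquad
\Lambda x=(\Lambda'x,4\Lambda''x). \]

\noindent (i) The upper estimate is clear. For the lower one, let $b=\|\Lambda''x\|_1$
and $F(\omega)=\max_i|f_i(\omega_i)|$. Averaging first over the signs we get
$\mathbb{E}F\leq b$. So we may assume that $b>0$, and then $\mathbb{P}(F>2b)\leq 1/2$.
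Put $g_i=f_i\mathbf{1}_{\{|f_i|>2b\}}$. The events
\[ \big\{\omega: |f_i(\omega_i)|>2b \text{ and } |f_j(\omega_j)|\leq 2b
\text{ for all } j\neq i\big\} \qquad (1\leq i\leq d) \]
are pairwise disjoint. Integrating $F$ over them and using independence, we obtain
\[ b\geq\mathbb{E}F\geq\sum_{i=1}^d\|g_i\|_1\,\mathbb{P}(F\leq 2b)
\geq\frac12\sum_{i=1}^d\|g_i\|_1. \]
Since $|f_i-g_i|\leq 2b$, the estimates (\ref{e:H}) give
$\|Hf_i\|_1\leq\|g_i\|_1+2b/d$. Thus $\sum_i\|Hf_i\|_1\leq 4b$, and
$\|x\|\leq\|\Lambda'x\|+4b=\|\Lambda x\|$.
\medskip

\noindent (ii) For $c\in\Gamma^{d-1}$ let $\delta_c=|\Omega|\,\mathbf{1}_{\{(0,c)\}}$.
By induction on $j\leq d-1$, the function $H^j\delta_c$ is supported on the points
$(j,a)$ with $a_l=c_l$ for all $l>j$, and its value at such a point is
$|\Omega|\,m^{-j}\prod_{l\leq j}h(a_l,c_l)$. So the functions
$\delta_c,...,H^{d-1}\delta_c$ are disjointly supported and have norm one. Setting
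\[ \xi_c=\frac1d\sum_{j=0}^{d-1}H^j\delta_c \]
we have $\|\xi_c\|_1=1$ and $(I-H)\xi_c=\delta_c/d$. Moreover, a point $(j,a)$ belongs
to the support of $\xi_c$ for exactly $m^j$ values of $c$. Therefore
\begin{equation} \label{e:flat}
\frac{1}{m^{d-1}}\sum_c|\xi_c(j,a)|=\frac{|\Omega|}{d\,m^{d-1}}=1.
\end{equation}
Define an operator $\sigma$ on $L_1(\Omega)$ by
\[ \sigma f=\frac{1}{m^{d-1}}\sum_c\langle f,\sgn\xi_c\rangle\,\xi_c. \]
Then $\tr(\sigma)=1$, $\nu(\sigma)\leq 1$ and $\nu((I-H)\sigma)\leq 1/d$. By
(\ref{e:flat}), the kernel $K$ of $\sigma$ satisfies $|K|\leq 1$.

Now let $\tau(f_1,...,f_d)=d^{-1}(\sigma f_1,...,\sigma f_d)$. Summing over the $d$
coordinates we get $\tr(\tau)=1$, $\nu(\tau)\leq 1$ and $\nu(\Lambda'\tau)\leq 1/d$.
View $E(d)$ as an $L_1$-space over $\{1,...,d\}\times\Omega$. The kernel of
$\Lambda''\tau$ at $\big((\eta,\omega),(i,y)\big)$ is $d^{-1}\eta_iK(\omega_i,y)$, so
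$\nu(\Lambda''\tau)\leq 1/d$ by (\ref{e:kernel}). Hence $\nu(\Lambda\tau)\leq 5/d$.
\end{proof}

We fix the parameters of the construction. For $k\in\nn$ let
\[ d_k=2^{k+5}=\ee_k^{-1} \quad\text{and}\quad n_k=2^{d_k^2}, \]
so that $n_{k+1}=n_k^4$. Let $E_k$, $E'_k$, $\Lambda_k$ and $\tau_k$ be given by
Proposition \ref{p:bourgain} for $d=d_k$. Since $4(k+6)\leq d_k$, we have
$\dim E_{k+1}=2^{4(k+6)d_k}\leq n_k$. Hence the set
\[ \Delta_k=\{(i,l): 1\leq i\leq\dim E_{k+1},\ 1\leq l\leq n_k\} \]
has at most $n_k^2$ elements. Let $G_k$ be the power of the multiplicative group
$\{-1,1\}$ which has order $n_k^5$, equipped with the uniform probability. Our second
tool is a random selection of the kind used by Davie \cite{Da}.
\begin{lem} \label{l:char}
For all $k\in\nn$ and $(i,l)\in\Delta_k$ one can choose a character $\alpha^k_{il}$ of
$G_k$, a character $\beta^k_{il}$ of $G_{k+1}$ and a sign $\gamma^k_{il}$ so that the
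following hold for every $k$.
\begin{enumerate}
\item[(a)] The characters chosen on $G_k$, namely the $\alpha^k_{il}$'s and, if
$k\geq 1$, the $\beta^{k-1}_{il}$'s, are all distinct.
\item[(b)] For every $i$, every $x\in G_k\setminus\{1\}$ and every
$y\in G_{k+1}\setminus\{1\}$,
\[ \Big|\frac{1}{n_k}\sum_l\alpha^k_{il}(x)\Big|\leq\ee_k \quad\text{and}\quad
\Big|\frac{1}{n_k}\sum_l\beta^k_{il}(y)\Big|\leq\ee_k. \]
\item[(c)] For every $i$, every $x\in G_k$ and every $y\in G_{k+1}$,
\[ \Big|\frac{1}{n_k}\sum_l\gamma^k_{il}\,\alpha^k_{il}(x)\,\beta^k_{il}(y)\Big|
\leq\ee_k. \]
\end{enumerate}
\end{lem}
\begin{proof}
Make all choices independently and uniformly at random. At most $2n_k^2$ characters
are chosen on $G_k$, so (a) fails at level $k$ with probability at most
$2n_k^4/n_k^5=2/n_k$. Parts (b) and (c) consist of at most
$3n_k|G_k|\,|G_{k+1}|=3n_k^{26}$ inequalities, each of which concerns an average of
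$n_k$ independent symmetric signs. By Hoeffding's inequality, the probability that one
of them fails is at most
\[ 6n_k^{26}\exp\Big(-\frac{n_k\ee_k^2}{2}\Big)
=6n_k^{26}\exp\Big(-\frac{n_k}{2\log_2n_k}\Big)\leq\frac{1}{n_k}, \]
because $n_k\geq 2^{1024}$. Since $\sum_k3/n_k<1$, the lemma follows.
\end{proof}

\subsection{Definitions}

Fix $k\in\nn$. When no confusion is possible we drop the superscript $k$ from the
characters and the signs. Let $(e_i)$ be the standard basis of $E_{k+1}$ and write
\[ \tau_{k+1}x=\sum_i\varphi_i(x)e_i \quad\text{and}\quad c_i=\varphi_i(e_i). \]
By (\ref{e:rows}) and Proposition \ref{p:bourgain}(ii),
\begin{equation} \label{e:weights}
\sum_ic_i=1 \quad\text{and}\quad \sum_i|c_i|\leq\sum_i\|\varphi_i\|\leq 1.
\end{equation}
Let $(e_{il})$ be the standard basis of $\ell_1(\Delta_k)$. We define contractions
\begin{align*}
u_k&:\ell_1(\Delta_k)\to L_1(G_k), & u_ke_{il}&=\alpha_{il},\\
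v_k&:\ell_1(\Delta_k)\to E_{k+1}\otimes L_1(G_{k+1}), &
v_ke_{il}&=\gamma_{il}\,e_i\otimes\beta_{il},
\end{align*}
and operators $s_k$ and $r_k$ in the opposite directions by
\[ s_kf=\frac{1}{n_k}\sum_{i,l}c_i\langle f,\alpha_{il}\rangle e_{il}, \qquad
r_k(x\otimes g)=\frac{1}{n_k}\sum_{i,l}\gamma_{il}\,\varphi_i(x)
\langle g,\beta_{il}\rangle e_{il}. \]
By (\ref{e:weights}), we have $\nu(s_k)\leq 1$ and $\nu(r_k)\leq 1$. We also let
$\pi_k$ be the operator $|G_k|^{-1}I$ on $L_1(G_k)$. Its kernel is the indicator of the
diagonal, so $\nu(\pi_k)\leq 1$.

Next we introduce the twisting. Put
\[ F_k=E_0\otimes\cdots\otimes E_k, \qquad
F'_k=E_0\otimes\cdots\otimes E_{k-1}\otimes E'_k, \]
\[ \theta_k=\tau_0\otimes\cdots\otimes\tau_k:F_k\to F_k, \qquad
L_k=I\otimes\cdots\otimes I\otimes\Lambda_k:F_k\to F'_k. \]
By Proposition \ref{p:bourgain} and \S 2.2, we have $\|z\|\leq\|L_kz\|\leq 6\|z\|$ for
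all $z\in F_k$, and
\begin{equation} \label{e:theta}
\tr(\theta_k)=1, \qquad \nu(\theta_k)\leq 1, \qquad \nu(L_k\theta_k)\leq 5\ee_k.
\end{equation}
\begin{defn} \label{d:J}
We set
\[ A_k=F_k\otimes\ell_1(\Delta_k), \qquad B_k=F_k\otimes L_1(G_k), \qquad
C_k=F'_k\otimes\ell_1(\Delta_k). \]
Identifying $B_{k+1}$ with $F_k\otimes\big(E_{k+1}\otimes L_1(G_{k+1})\big)$, we define
\begin{align*}
U_k&=I\otimes u_k:A_k\to B_k, & S_k&=\theta_k\otimes s_k:B_k\to A_k,\\
V_k&=I\otimes v_k:A_k\to B_{k+1}, & R_k&=\theta_k\otimes r_k:B_{k+1}\to A_k,\\
W_k&=L_k\otimes I:A_k\to C_k, & \rho_k&=\theta_k\otimes\pi_k:B_k\to B_k.
\end{align*}
The operators $S_k$, $R_k$ and $\rho_k$ are extended to $B$ by zero on the other
summands. Finally, $J$ is the operator equal to $U_k+V_k+W_k$ on $A_k$, and
$Z_k=S_k-R_k$.
\end{defn}

\subsection{Proof of Theorem \ref{t:J}}

Part (i) follows from the definitions and \S 2.2.
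\medskip

\noindent (ii) By Lemma \ref{l:char}(a), the characters chosen on each group are
orthonormal. Hence
\begin{equation} \label{e:diag}
s_ku_ke_{il}=\frac{c_i}{n_k}\,e_{il}=r_kv_ke_{il}
\end{equation}
for all $(i,l)\in\Delta_k$. So on $A_k$ we have $Z_kJ=S_kU_k-R_kV_k=0$.

On $A_{k+1}$ we have $Z_kJ=-R_kU_{k+1}$. The range of $U_{k+1}$ is spanned by vectors
of the form $z\otimes\alpha^{k+1}_{il}$ with $z\in F_{k+1}$. The operator $R_k$
vanishes on these vectors, since each $\alpha^{k+1}_{il}$ is orthogonal to each
$\beta^k_{i'l'}$. If $k\geq 1$, then on $A_{k-1}$ we have $Z_kJ=S_kV_{k-1}$, and this is
zero since each $\beta^{k-1}_{il}$ is orthogonal to each $\alpha^k_{i'l'}$. The images
of the remaining summands of $A$ have no component in $B_k\oplus B_{k+1}$.
\medskip

\noindent (iii) By (\ref{e:weights}), (\ref{e:theta}) and (\ref{e:diag}),
\[ \tr(U_kZ_k)=\tr(S_kU_k)=\tr(\theta_k)\tr(s_ku_k)=\sum_ic_i=1. \]
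Also $\nu(\rho_k)\leq\nu(\theta_k)\nu(\pi_k)\leq 1$.
\medskip

\noindent (iv) We first estimate the untwisted operators.
\begin{claim} \label{c:four}
Each of the operators
\[ u_ks_k-\pi_k, \qquad v_kr_k-\tau_{k+1}\otimes\pi_{k+1}, \qquad v_ks_k,
\qquad u_kr_k \]
has nuclear norm at most $\ee_k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:four}]
For every $i$ let $P_i$ and $P'_i$ be the operators on $L_1(G_k)$ and $L_1(G_{k+1})$
with kernels
\[ \frac{1}{n_k}\sum_l\alpha_{il}(xx') \quad\text{and}\quad
\frac{1}{n_k}\sum_l\beta_{il}(yy') \]
respectively. These kernels equal $1$ on the diagonal and, by Lemma \ref{l:char}(b),
have modulus at most $\ee_k$ elsewhere. So (\ref{e:kernel}) yields
$\nu(P_i-\pi_k)\leq\ee_k$ and $\nu(P'_i-\pi_{k+1})\leq\ee_k$. The function
\[ \frac{1}{n_k}\sum_l\gamma_{il}\,\alpha_{il}(x)\,\beta_{il}(y) \]
is the kernel of an operator $N_i:L_1(G_k)\to L_1(G_{k+1})$ and also of an operator
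$N'_i:L_1(G_{k+1})\to L_1(G_k)$. By Lemma \ref{l:char}(c) and (\ref{e:kernel}), both
have nuclear norm at most $\ee_k$. From the definitions and $\sum_ic_i=1$ we get
\begin{align*}
(u_ks_k-\pi_k)f&=\sum_ic_i\,(P_i-\pi_k)f,\\
(v_kr_k-\tau_{k+1}\otimes\pi_{k+1})(x\otimes g)
&=\sum_i\varphi_i(x)\,e_i\otimes(P'_i-\pi_{k+1})g,\\
v_ks_kf&=\sum_ic_i\,e_i\otimes N_if,\\
u_kr_k(x\otimes g)&=\sum_i\varphi_i(x)\,N'_ig.
\end{align*}
The four estimates now follow from (\ref{e:weights}).
\end{proof}
Observe that $\rho_{k+1}=\theta_k\otimes(\tau_{k+1}\otimes\pi_{k+1})$. Tensoring the
operators of Claim \ref{c:four} with $\theta_k$, we see that each of
\[ U_kS_k-\rho_k, \qquad V_kR_k-\rho_{k+1}, \qquad V_kS_k, \qquad U_kR_k \]
has nuclear norm at most $\ee_k$. By (\ref{e:theta}), the operators
$W_kS_k=L_k\theta_k\otimes s_k$ and $W_kR_k=L_k\theta_k\otimes r_k$ have nuclear norm at
most $5\ee_k$. Since
\begin{align*}
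U_kZ_k-\rho_k&=(U_kS_k-\rho_k)-U_kR_k,\\
JZ_k-\rho_k+\rho_{k+1}&=(U_kZ_k-\rho_k)-(V_kR_k-\rho_{k+1})+V_kS_k+W_kS_k-W_kR_k,
\end{align*}
we obtain the bounds $2\ee_k$ and $14\ee_k$. This proves Theorem \ref{t:J}.

\subsection{Comments}

It would be easy to make $J$ bounded below by taking $W_k$ to be the identity, but
then the range of $J$ would be complemented. The factor $\tau_k$ in $\theta_k$ is what
allows $W_k$ to be bounded below while $\nu(W_kZ_k)$ is small. No fixed operator can
play this role at all levels, because these nuclear norms have to be summable. This is
the reason for the asymmetry between $u_k$ and $v_k$: by (\ref{e:diag}) and Claim
\ref{c:four}, they link the normalized identity $\pi_k$ to the operator
$\tau_{k+1}\otimes\pi_{k+1}$, which carries the factor needed at the next level.


\section{Proof of the main result}

Throughout this section $J:A\to B$ is the operator of Theorem \ref{t:J}. Looking at the
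components of $Ja$ in the spaces $C_k$ we find that
\begin{equation} \label{e:eight}
\|a\|\leq\|Ja\|\leq 8\|a\|
\end{equation}
for all $a\in A$. Let $Y=J(A)$ and $X=B/Y$, and let $q:B\to X$ be the quotient map.

Identify $A$ and $B$ with $\ell_1=c_0^*$ by means of the standard bases of their
summands. Every row of the matrix of $J$ has finite support, so $J$ is the adjoint of
an operator $J_*:c_0\to c_0$. By (\ref{e:eight}) and the closed range theorem, $J_*$ is
onto and $Y$ is the annihilator of $M=\ker J_*$. Thus $Y$ is weak* closed and $X=M^*$.

Let $(a_i)$ be a basis of $A_k$ and write $Z_kb=\sum_iw_i(b)a_i$. By Theorem
\ref{t:J}(ii), the functionals $w_i$ are finitely supported and vanish on $Y$, so they
belong to $M$. We define
\begin{equation} \label{e:tk}
t_k=\sum_iqU_ka_i\otimes w_i\in q(B_k)\otimes M.
\end{equation}
Both Theorem \ref{t:main} and Theorem \ref{t:bap} will follow from the next estimate.
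\begin{prop} \label{p:t}
We have $\langle I,t_k\rangle=1$ for every $k$. The sequence $(t_k)$ converges in
$X\widehat{\otimes}M$ to a tensor $t$ with $\|t-t_k\|\leq 68\ee_k$, and
$\langle T,t\rangle=0$ for every compact operator $T$ on $X$.
\end{prop}
\begin{proof}
Let $T$ be an operator on $X$ and let $\widetilde{T}$ be any lifting of $T$. Then
\[ \langle T,t_k\rangle=\sum_iw_i(\widetilde{T}U_ka_i)=\tr(\widetilde{T}U_kZ_k). \]
Parts (iii) and (iv) of Theorem \ref{t:J} give $\langle I,t_k\rangle=1$ and
\begin{equation} \label{e:close}
|\langle T,t_k\rangle-\tr(\widetilde{T}\rho_k)|\leq 2\ee_k\|\widetilde{T}\|.
\end{equation}
The operator $\widetilde{T}$ maps $Y$ into $Y$, and $Z_k$ vanishes on $Y$. Hence
$Z_k\widetilde{T}J=0$ and consequently $\tr(\widetilde{T}JZ_k)=0$. By the second
estimate in Theorem \ref{t:J}(iv),
\begin{equation} \label{e:step}
|\tr(\widetilde{T}\rho_k)-\tr(\widetilde{T}\rho_{k+1})|\leq 14\ee_k\|\widetilde{T}\|.
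\end{equation}
Choose $\widetilde{T}$ with $\|\widetilde{T}\|\leq 2\|T\|$. From (\ref{e:close}) and
(\ref{e:step}) we get
\[ |\langle T,t_k-t_{k+1}\rangle|\leq(2\ee_k+14\ee_k+2\ee_{k+1})\cdot 2\|T\|
=34\ee_k\|T\|. \]
The operators on $X$ form the dual of $X\widehat{\otimes}M$, so
$\|t_k-t_{k+1}\|\leq 34\ee_k$. Therefore the limit $t$ exists and
$\|t-t_k\|\leq 68\ee_k$.

Now suppose that $T$ is compact, and use Fact \ref{f:lift} to choose $\widetilde{T}$
compact. Let $p_k$ be the coordinate projection of $B$ onto $B_k$. Then
$\|p_k\widetilde{T}\|\to 0$. Since $\rho_k=\rho_kp_k$ by Definition \ref{d:J}, we have
\[ |\tr(\widetilde{T}\rho_k)|=|\tr(p_k\widetilde{T}\rho_k)|\leq\|p_k\widetilde{T}\|. \]
It follows from (\ref{e:close}) that
$\langle T,t\rangle=\lim_k\langle T,t_k\rangle=0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:t} and Fact \ref{f:tensor}, both $X=B/Y$ and $M=\ker J_*$ fail
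the compact approximation property. We have already seen that $Y$ is weak* closed and
$8$-isomorphic to $\ell_1$, and that $J_*$ is onto.
\end{proof}
\begin{proof}[Proof of Theorem \ref{t:bap}]
As in \cite{FJ1}, the space will be a sum of spaces with larger and larger
approximation constants. To obtain these we fix $k\in\nn$ and glue finite sections of
$J$ along the block $B_k$. For $j>k$ let
\[ A^{(j)}=A_0\oplus\cdots\oplus A_{j-1}\subseteq A, \qquad
B^{(j)}=B_0\oplus\cdots\oplus B_j\oplus C_0\oplus\cdots\oplus C_{j-1}\subseteq B. \]
Then $J(A^{(j)})\subseteq B^{(j)}$. Write $B^{(j)}=B_k\oplus_1D_j$, where $D_j$ is the
sum of the remaining summands, and form the external direct sums
\[ \widehat{A}=\Big(\sum_{j>k}\oplus A^{(j)}\Big)_{\ell_1}, \qquad
\widehat{B}=B_k\oplus_1\Big(\sum_{j>k}\oplus D_j\Big)_{\ell_1}. \]
Let $\iota_j:B^{(j)}\to\widehat{B}$ be the natural isometric embedding; it is the
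identity on $B_k$. Define $\widehat{J}:\widehat{A}\to\widehat{B}$ by
$\widehat{J}\big((a_j)_{j>k}\big)=\sum_j\iota_jJa_j$. The copies of the spaces $C_i$ in
different $D_j$'s are disjoint, so $\widehat{J}$ also satisfies (\ref{e:eight}). Let
$X_k=\widehat{B}/\widehat{J}(\widehat{A})$ and let $\widehat{q}$ be the quotient map.

The quotient of $X_k$ by its finite-dimensional subspace $\widehat{q}(B_k)$ is an
$\ell_1$-sum of quotients of the finite-dimensional spaces $D_j$. Hence $X_k$ has the
approximation property.
\begin{claim} \label{c:large}
If the identity of $X_k$ is a pointwise limit of a net of finite-rank operators of
norm at most $\lambda$, then $\lambda\geq d_k/136$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:large}]
There is a contraction from $\widehat{B}$ to $B$ which sends $\iota_jb$ to $b$ for all
$j>k$ and $b\in B^{(j)}$. It maps the range of $\widehat{J}$ into $Y$, so it induces a
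contraction $\Pi:X_k\to X$. Given $\eta>0$, choose a finite-rank operator $S$ on $X_k$
with $\|S\|\leq\lambda$ and $\|S\widehat{q}b-\widehat{q}b\|\leq\eta\|b\|$ for all
$b\in B_k$. Fix a free ultrafilter $\mathcal{U}$ on $\nn$, and for finitely supported
$b\in B$ put
\[ T_0b=\lim_{j\to\mathcal{U}}\Pi S\widehat{q}\iota_jb. \]
The terms are defined for large $j$ and lie in a bounded subset of the
finite-dimensional space $\Pi S(X_k)$. So the limit exists, and $T_0$ extends to a
finite-rank operator from $B$ to $X$ of norm at most $\lambda$. If $a\in A^{(j)}$, then
$\widehat{q}\iota_jJa=0$. Hence $T_0$ vanishes on $Y$; that is, $T_0=Tq$ for a
finite-rank operator $T$ on $X$ with $\|T\|\leq\lambda$.

For $b\in B_k$ we have $Tqb-qb=\Pi(S\widehat{q}b-\widehat{q}b)$, and this vector has
norm at most $\eta\|b\|$. By (\ref{e:tk}), if $\eta$ is small enough, then
$|\langle T-I,t_k\rangle|\leq 1/2$. Proposition \ref{p:t} now gives
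\[ \frac12\leq|\langle T,t_k\rangle|=|\langle T,t_k-t\rangle|\leq 68\ee_k\lambda \]
as required.
\end{proof}
The estimates (\ref{e:eight}) for $\widehat{J}$ do not depend on $k$, so the
$\ell_1$-sum of the spaces $X_k$ is an $\ell_1$-cokernel. It has the approximation
property because its summands do. Each summand is $1$-complemented, so by Claim
\ref{c:large} the sum fails the bounded approximation property.
\end{proof}
We record three consequences of Theorem \ref{t:main}. The first contains the answer
to (P).
\begin{cor} \label{c:class}
Let $V$ be $c_0$ or $\ell_p$ with $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] All $V$-cokernels have the approximation property if and only if $V$ is
$\ell_2$ or $c_0$.
\item[(ii)] The kernels of all operators from $V$ onto $V$ have the approximation
property if and only if $V$ is $\ell_2$ or $\ell_1$.
\end{enumerate}
\end{cor}
\begin{proof}
In the listed cases the relevant subspaces are complemented. For $1<p<\infty$ with
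$p\neq 2$ the counterexamples are in \cite{Sz} and \cite{CS}. Theorem \ref{t:main}
covers $\ell_1$ in (i) and $c_0$ in (ii).
\end{proof}
\begin{cor} \label{c:L1}
There is an $L_1[0,1]$-cokernel which fails the compact approximation property. For
every infinite compact metric space $K$ there is an operator from $C(K)$ onto $C(K)$
whose kernel fails the compact approximation property.
\end{cor}
\begin{proof}
These spaces contain complemented copies of $\ell_1$ and of $c_0$ respectively. Use
$J$, respectively $J_*$, on such a copy and the identity on a complement.
\end{proof}
\begin{cor} \label{c:every}
Every infinite-dimensional subspace $Y_0$ of $\ell_1$ is isomorphic to a subspace
$Y_1$ of $\ell_1$ such that $\ell_1/Y_1$ fails the compact approximation property.
\end{cor}
\begin{proof}
The space $Y_0$ contains a complemented copy of $\ell_1$ (see
\cite[Proposition 2.a.2]{LT}), so it is isomorphic to the subspace $Y_1=Y_0\oplus Y$ of
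$\ell_1\oplus_1\ell_1$. The quotient by $Y_1$ contains a complemented copy of $X$.
\end{proof}


\section{A related result and open problems}

We turn to Theorem \ref{t:pisier}. We arrange that every operator from $E(d)$ into the
quotient approximately extends along the embedding $\Lambda$ of Proposition
\ref{p:bourgain}. Forcing extensions by passing to a quotient goes back to
S. V. Kisliakov \cite{Ki}, and it is iterated in \cite{Pi} and \cite{BP}. In our
situation the whole iteration can be replaced by one perturbation of a direct sum of
copies of $\Lambda$. From now on the letters $A$, $B$, $J$, $Y$, $X$ and $q$ denote new
objects.
\begin{proof}[Proof of Theorem \ref{t:pisier}]
Let $(m_n)$ be a sequence in $\{2,4,8,...\}$ which takes every value infinitely often.
Set
\[ A=\Big(\sum_{n\in\nn}\oplus E(m_n)\Big)_{\ell_1} \quad\text{and}\quad
B=\ell_1\oplus_1\Big(\sum_{n\in\nn}\oplus E'(m_n)\Big)_{\ell_1}. \]
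Let $\Lambda^{(n)}:E(m_n)\to B$ be the embedding of Proposition \ref{p:bourgain} with
values in the $n$-th summand $E'(m_n)$. By separability we can choose operators
$Q_n:E(m_n)\to B$ so that, for every $d\in\{2,4,8,...\}$, the set $\{Q_n:m_n=d\}$ is a
dense subset of the closed ball of radius $1/2$ in the space of operators from $E(d)$
to $B$. Define $J:A\to B$ by
\[ J\big((a_n)\big)=\sum_{n\in\nn}(\Lambda^{(n)}a_n-Q_na_n). \]
If $a\in A$ and $b$ belongs to the first summand $\ell_1$ of $B$, then
\[ \|b+Ja\|\geq\|b\|+\|a\|-\frac12\|a\|=\|b\|+\frac12\|a\|. \]
So $Y=J(A)$ is isomorphic to $\ell_1$, and the quotient map $q:B\to X=B/Y$ is an
isometry on the first summand. Thus $X$ is an infinite-dimensional $\ell_1$-cokernel.
\begin{claim} \label{c:l1}
If $u:E(d)\to X$ and $w:X\to E(d)$ satisfy $wu=I$, then $\|u\|\,\|w\|\geq d/10$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:l1}]
By homogeneity it is enough to show that $\|w\|\geq d/5$ whenever $\|u\|<1/2$. In this
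case $u=q\widetilde{u}$ for some $\widetilde{u}:E(d)\to B$ of norm at most $1/2$. Let
$\tau$ be as in Proposition \ref{p:bourgain}. For every $n$ with $m_n=d$ we have
$qQ_n=q\Lambda^{(n)}$, and therefore
\[ \nu(u\tau)\leq\nu\big(q(\widetilde{u}-Q_n)\tau\big)+\nu(q\Lambda^{(n)}\tau)
\leq\|\widetilde{u}-Q_n\|+\frac5d. \]
By density, $\nu(u\tau)\leq 5/d$. Hence $1=\tr(wu\tau)\leq 5\|w\|/d$.
\end{proof}
The next claim uses only that $X$ is an $\ell_1$-cokernel. The lifting argument is
standard (compare \cite[\S 3]{KP}).
\begin{claim} \label{c:l2}
The space $X$ does not contain uniformly complemented $\ell_2^n$'s.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:l2}]
Let $P:\mathcal{E}\to\ell_2$ be the operator of Theorem \ref{t:quoted}(c), and let
$w:X\to\ell_2$ be arbitrary. Lift $wq$ to an operator $w':B\to\mathcal{E}$. Then $w'$
maps $Y$ into $\ker P$. As $Y$ is isomorphic to $\ell_1$, the restriction $w'|_Y$ is
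$2$-summing, so it extends to an operator $w'':B\to\ker P$. The difference $w'-w''$
vanishes on $Y$ and induces an operator $\overline{w}:X\to\mathcal{E}$ with
$P\overline{w}=w$. Each step increases the norm by a bounded factor, so
$\|\overline{w}\|\leq C\|w\|$ with $C$ independent of $w$.

Suppose that $u_n:\ell_2^n\to X$ and $w_n:X\to\ell_2^n\subseteq\ell_2$ satisfy
$w_nu_n=I$ and $\sup_n\|u_n\|\,\|w_n\|<\infty$. The operators $\overline{w}_nu_n$ are
uniformly bounded right inverses of $P$ over the subspaces $\ell_2^n$. Since
$\mathcal{E}$ is reflexive, their pointwise weak limit along a free ultrafilter
defines a right inverse of $P$. This is a contradiction.
\end{proof}

\noindent (i) Every operator from $Y$ into a Hilbert space is $2$-summing, so $X$ has
finite cotype by parts (a) and (b) of Theorem \ref{t:quoted}. Suppose that $X^*$ does
not. The space $E(64)^*$ is isometric to some $\ell_\infty^n$. By Theorem
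\ref{t:quoted}(a), there is an operator $w:X\to E(64)$ with
$\|y\|\leq\|w^*y\|\leq 2\|y\|$ for all $y\in E(64)^*$. Every vector of the standard
basis of $E(64)$ then has a preimage under $w$ of norm at most $2$. So $w$ has a right
inverse $u$ with $\|u\|\,\|w\|\leq 4$, contrary to Claim \ref{c:l1}. For the last
assertion of (i), note that $J^*:\ell_\infty\to\ell_\infty$ is onto and its kernel is
isometric to $X^*$.
\medskip

\noindent (ii) The case $p=1$ follows from Claim \ref{c:l1}, and the case $p=\infty$
from (i). For $1<p<\infty$ the Rademacher functions span uniformly complemented copies
of $\ell_2^n$ in the spaces $\ell_p^{2^n}$, so Claim \ref{c:l2} applies.
\medskip

\noindent (iii) Let $X_0$ be an infinite-dimensional complemented subspace of $X$. By
(i), both $X_0$ and $X_0^*$ have finite cotype. If $X_0$ had the approximation
property, then by parts (e) and (d) of Theorem \ref{t:quoted} it would contain
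uniformly complemented $\ell_2^n$'s. This is excluded by Claim \ref{c:l2}.

Finally, suppose that $(P_n)$ is a bounded sequence of finite-rank projections on $X$
whose ranks tend to infinity. By (i), the spaces $P_n(X)$ and their duals have a common
finite cotype with uniformly bounded constants. Hence the $\ell_2$-sum of the spaces
$P_n(X)$ and its dual have finite cotype. This sum has the approximation property, so
it is $K$-convex by Theorem \ref{t:quoted}(e). In particular, the $K$-convexity
constants of the spaces $P_n(X)$ are bounded. By Theorem \ref{t:quoted}(d), this again
contradicts Claim \ref{c:l2}.
\end{proof}
The examples of Theorems \ref{t:main} and \ref{t:pisier} cannot be merged. Indeed, the
dual of an infinite-dimensional subspace of $c_0$ always contains a complemented copy
of $\ell_1$. The proof of Theorem \ref{t:pisier} gives no useful bound on the cotype of
$X^*$, and it says nothing about approximation by compact operators. We do not know the
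answers to the following questions.
\begin{problem}
Is there an infinite-dimensional $\ell_1$-cokernel whose dual has cotype $2$?
\end{problem}
\begin{problem}
Is there an infinite-dimensional $\ell_1$-cokernel all of whose infinite-dimensional
complemented subspaces fail the compact approximation property?
\end{problem}


\end{document}
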